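\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools,enumitem}
\usepackage[centering,top=3cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\hU}{\widehat{\mathcal U}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1.} \emph{#2}\par\nopagebreak}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A1}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{hypone}{Hypothesis H1}
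\newtheorem*{hyptwo}{Hypothesis H2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title{Ulam's conjecture for interval maps with critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ulam conjectured in 1960 that the invariant density of an interval map is the $L^1$ limit of the stationary densities of the finite Markov chains obtained by discretising the map. We prove the conjecture for every logistic map that satisfies the Nowicki--van Strien summability condition, and for a class of multimodal maps. For Collet--Eckmann maps the error on $N$ cells is $O(N^{-1/2}\log N)$, and in the logistic family the exponent $1/2$ is optimal. As a consequence, Ulam's method converges to the physical measure for Lebesgue almost every logistic map. The proof controls the derivative of a density by a weighted Markov process which moves near a uniformly expanding repeller and is softly killed near the critical points.
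\end{abstract}

\keywords{Ulam's method; logistic family; weighted Markov processes; invariant densities; stochastic stability}
\subjclass[2020]{37M25; 37E05; 37C30; 60J10}

\maketitle
\tableofcontents

\section{Introduction}

The long-term statistics of a chaotic interval map are described by its invariant density, which can rarely be written down. In 1960, Ulam~\cite{Ulam} proposed to compute this density by replacing the map with a finite Markov chain, and he conjectured that the result converges as the chain is refined. His scheme has become a standard numerical tool in ergodic theory.

Li~\cite{Li} proved the conjecture for piecewise expanding maps in 1976, by showing that the approximate densities have uniformly bounded variation. A critical point destroys this property. The transfer operator then turns a smooth function into one with an inverse square-root singularity, and the invariant density carries such singularities along the whole critical orbit. Moreover, the discretisation displaces the critical orbit, and could send the mass concentrated there back to the critical point. We know of no convergence theorem for Ulam's method on uniform partitions that covers even the map $x\mapsto4x(1-x)$.

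In this paper, we prove Ulam's conjecture in the presence of critical points, under a classical condition for the existence of an invariant density. No assumption is made on the recurrence of the critical orbits. In the logistic family, this settles the convergence of the method for almost every parameter.

\subsection{Ulam's conjecture in the logistic family}
Given a map $f$ of $I=[0,1]$ and a partition of $I$ into intervals $Q_1,\dots,Q_N$, called \emph{cells}, the \emph{Ulam chain} has transition probabilities
\begin{equation}\label{eq:matrix}
P_{ij}=\frac{|Q_i\cap f^{-1}(Q_j)|}{|Q_i|},
\end{equation}
where $|\cdot|$ is Lebesgue measure. If $(p_i)$ is a stationary probability vector of this chain, we call the step function $\sum_ip_i\one_{Q_i}/|Q_i|$ an \emph{Ulam density}. The conjecture asserts that Ulam densities converge in $L^1$ to the invariant density of $f$.

Consider the logistic family $f_a(x)=ax(1-x)$, $0<a\le4$, and let $D_k=|(f_a^k)'(f_a(1/2))|$ be the derivative along the critical orbit. Nowicki and van Strien~\cite{NS} showed that $f_a$ has an invariant density whenever
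\begin{equation}\label{eq:NvS}
\sum_{k\ge0}D_k^{-1/2}<\infty .
\end{equation}
The map is called \emph{Collet--Eckmann} if $D_k$ grows exponentially. Our first result is the following (see Theorems~\ref{thm:main} and~\ref{thm:logistic} for more general partitions).

\begin{thmA}
Assume that $f_a$ satisfies \eqref{eq:NvS}, and let $h$ be its invariant density. For all large $N$, the partition of $I$ into $N$ equal cells has a unique Ulam density $h_N$, and
\begin{enumerate}[label=(\arabic*)]
\item $h_N\to h$ in $L^1$ as $N\to\infty$;
\item if $f_a$ is Collet--Eckmann, there is $C>0$ such that, for all large $N$,
\[
C^{-1}N^{-1/2}\le\|h_N-h\|_1\le CN^{-1/2}\log N .
\]
\end{enumerate}
\end{thmA}

Lyubich~\cite{Lyubich} proved that almost every logistic map has either a hyperbolic attracting cycle or an invariant density. Avila and Moreira~\cite{AM} proved that almost every logistic map without such a cycle is Collet--Eckmann. The \emph{physical measure} $\mu_a$ is the invariant probability on the cycle in the first case, and $h\dd x$ in the second.

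\begin{corA}
For Lebesgue almost every $a\in(0,4]$, and for any choice of Ulam densities $h_N$ on the partitions into $N$ equal cells, $h_N\dd x\to\mu_a$ in the weak$^*$ topology. For almost every $a$ such that $\mu_a$ is absolutely continuous, the convergence holds in $L^1$ at the rate $O(N^{-1/2}\log N)$.
\end{corA}

We do not decide the conjecture on the null set of parameters that have an invariant density but violate \eqref{eq:NvS}, nor whether the logarithm in Theorem~A is necessary.

\subsection{Weighted Markov processes and the variation of densities}
We borrow the language of weighted, softly killed processes from Bassols Cornudella, Castro and Lamb~\cite{BCL}. They consider small random perturbations near a uniformly expanding repeller, multiplied by a weight $e^\phi$ at each step and killed in a hole. They show that the growth rate of this weighted process is governed by the deterministic dynamics on the repeller, and they assemble a global result from such local ones.

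We apply this language to the \emph{derivative} of a density. Under Ulam's scheme, the derivative is transported by a Markov chain which applies $f$, rounds at random to a neighbouring endpoint of a cell, and carries the weight $1/|f'|$. We regard a small neighbourhood of the critical set as a hole. The orbits avoiding the hole form a uniformly expanding repeller, so the weighted process decays exponentially outside it. The killing must be soft, because a sharp cut-off would create new jumps at every step. The mass that is killed follows a critical orbit, and we release it at a time when it has regained its regularity.

This gives the following general statement (see Theorem~\ref{thm:main} for the precise version).

\begin{thmB}
\textbf{(Main Theorem)} Let $f:I\to I$ be a $C^2$ map with non-degenerate critical points and only repelling periodic orbits. Assume that
\begin{enumerate}[label=(\arabic*)]
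\item the derivative at the first entry into a small neighbourhood of the critical set is bounded below, independently of the size of the neighbourhood,
\item every critical orbit satisfies \eqref{eq:NvS}, and
\item $f$ has at most one invariant density.
\end{enumerate}
Then Ulam densities converge in $L^1$ to the invariant density of $f$, along any sequence of partitions with vanishing mesh and cells of comparable lengths. If every critical orbit is Collet--Eckmann, the error at mesh $\e$ is $O(\e^{1/2}\log(1/\e))$.
\end{thmB}

\subsection{Context of the results}
For piecewise expanding maps, Keller~\cite{Keller} obtained the rate $\e\log(1/\e)$, and Bose and Murray~\cite{BM} showed that it cannot be improved in general. Blank and Keller~\cite{BK} treated maps with weak expansion. Convergence is also known for multidimensional piecewise expanding maps~\cite{DZ}, for two-dimensional Anosov systems with Markov partitions~\cite{Froyland}, for piecewise convex maps~\cite{Miller}, and for maps with a neutral fixed point~\cite{Murray}. None of these results allows a critical point. Some hypothesis on the map is needed, since Blank~\cite{Blank} gave an example in which the method misses the physical measure. Ulam's method for maps with additive noise, where the noise regularises the problem, is studied in~\cite{Noise}.

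The closest results for maps with critical points concern stochastic stability. They are due to Katok and Kifer~\cite{KK}, Benedicks and Young~\cite{BY}, Baladi and Viana~\cite{BV} and Shen~\cite{Shen}, the last under a summability condition weaker than \eqref{eq:NvS}. These works treat diffusive noise, or independent compositions of maps close to $f$. They do not apply to the Ulam chain, whose transition law jumps at the scale of the noise. For the same reason, we use the language of~\cite{BCL} but none of its theorems.

Several other ingredients have known origins. Following the critical orbit for a ``bound period'' goes back to Benedicks and Carleson~\cite{BC}. Estimates of variation on a tower appear in~\cite{KN,Young,BV}. Bound periods that need no recurrence assumption are used in~\cite{BLS,Shen}, and our choice of release times is close in spirit to~\cite{Shen}. The passage from approximate invariance to a rate of convergence follows~\cite{Keller}.

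\subsection{Outline}
Section~\ref{sec:setup} contains the hypotheses, the precise results and some examples. Section~\ref{sec:consequences} describes how Ulam's scheme acts on derivatives. In Section~\ref{sec:local}, we study the dynamics near the repeller and near the critical orbits separately. In Section~\ref{sec:global}, we combine the two estimates and prove Theorem~B. Section~\ref{sec:logistic} deals with the logistic family. Appendix~\ref{sec:appendix} records a spectral lemma.

\section{Setup, main results and examples}\label{sec:setup}

A \emph{density} is a non-negative function in $L^1(I)$ with integral one. The transfer operator of $f$ is
\[
\cL g(y)=\sum_{f(x)=y}\frac{g(x)}{|f'(x)|},
\]
and a density $h$ is \emph{invariant} if $\cL h=h$. The operator $\cL$ is a Markov operator on $L^1$: it is positive and preserves integrals. We will use the standard fact that the positive and negative parts of a real fixed point of a Markov operator are again fixed.

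\subsection{The deterministic dynamics}
Let $\cC=\{f'=0\}$ and $d(x)=\dist(x,\cC)$.

\begin{hypone}
The map $f:I\to I$ is $C^2$ and has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The set $\cC$ is a non-empty finite subset of $(0,1)$ on which $f''\ne0$, and every periodic orbit is hyperbolic repelling.
\item There is $\kappa\in(0,1]$ such that, for all small $\delta>0$, we have $|(f^n)'(x)|\ge\kappa$ whenever $d(f^ix)\ge\delta$ for $0\le i<n$ and $d(f^nx)\le\delta$.
\item There is at most one invariant density.
\end{enumerate}
\end{hypone}

For $c\in\cC$ and $k\ge0$, write $D_k(c)=|(f^k)'(f(c))|$.

\begin{hyptwo}
There is $\beta\in(0,1]$ such that $\sum_{k\ge0}\beta^{-k}D_k(c)^{-1/2}<\infty$ for every $c\in\cC$.
\end{hyptwo}

The case $\beta=1$ is condition \eqref{eq:NvS}. One can take $\beta<1$ exactly when all critical orbits are Collet--Eckmann.

The following classical result says that the orbits avoiding a neighbourhood of $\cC$ form a uniformly expanding set; see~\cite{Mane} and~\cite[Chapter~III.5]{MS}.

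\begin{theorem}[Ma\~n\'e]\label{thm:mane}
Assume Hypothesis~H1\,(i). For every $\delta>0$ there are $C_\delta>0$ and $\lambda_\delta>1$ such that $|(f^n)'(x)|\ge C_\delta\lambda_\delta^n$ whenever $d(f^ix)\ge\delta$ for $0\le i<n$.
\end{theorem}

\subsection{The discretisation}
Fix $\sigma\in(0,1]$.

\begin{definition}
A \emph{partition of scale $\e>0$} is a partition $\cQ$ of $I$ into cells $Q_i=[z_{i-1},z_i]$, with nodes $0=z_0<\dots<z_N=1$, such that $\sigma\e\le|Q_i|\le\e$ for all $i$. We let $\Pi$ be the operator that replaces a function by its average on each cell, and we set $\cU=\Pi\cL$.
\end{definition}

Both $\Pi$ and $\cU$ are Markov operators. By \eqref{eq:matrix}, the Ulam densities of $\cQ$ are exactly the densities fixed by $\cU$. At least one exists, since the chain is finite.

\begin{notation}
We also allow $\e=0$, which means $\Pi=\Id$ and $\cU=\cL$. We fix $B\ge1$ such that
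\[
|f'|\le B,\qquad|f''|\le B,\qquad|f'|\ge d/B\qquad\text{on }I .
\]
The letter $C$ denotes constants that may depend on $f$, $\beta$ and $\sigma$, but not on $\e$ or on the partition.
\end{notation}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume Hypotheses~H1 and~H2. Then $f$ has an invariant density $h$, and the following hold for every partition $\cQ$ of sufficiently small scale $\e>0$:
\begin{enumerate}[label=(\arabic*)]
\item there is a unique Ulam density $h_\cQ$,
\item $\|\cL h_\cQ-h_\cQ\|_1\le C\e^{1/2}$,
\item $\|h_\cQ-h\|_1\to0$ as $\e\to0$, uniformly in $\cQ$, and
\item if $\beta<1$, then $\|h_\cQ-h\|_1\le C\e^{1/2}\log(1/\e)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:logistic}
Let $f=f_a$ be a logistic map satisfying \eqref{eq:NvS}. Then
\begin{enumerate}[label=(\arabic*)]
\item $f$ satisfies Hypothesis~H1, and
\item $\|g-h\|_1\ge C^{-1}\e^{1/2}$ for every function $g$ that is constant on the cells of a partition of sufficiently small scale $\e$.
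\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is Theorem~B, and the two theorems together give Theorem~A.

\subsection{Examples}

\subsubsection{The full logistic map}
For $a=4$ we have $D_k=4^k$ and $h(x)=1/(\pi\sqrt{x(1-x)})$. Ulam's method converges to this density, with an error between $C^{-1}N^{-1/2}$ and $CN^{-1/2}\log N$.

\subsubsection{Misiurewicz maps}
If all cycles of $f_a$ are repelling and the critical point is not recurrent, then $f_a$ is Collet--Eckmann by Theorem~\ref{thm:mane}, and the same bounds hold. This includes renormalisable maps, whose invariant measure is not mixing.

\subsubsection{The Fibonacci map}
The logistic map with Fibonacci combinatorics satisfies \eqref{eq:NvS}~\cite{LM} but is not Collet--Eckmann. Theorem~A\,(1) applies to it.

\section{Some direct consequences of the definitions}\label{sec:consequences}

Let $\BV$ be the space of integrable functions $g:\mathbb R\to\mathbb C$ that vanish outside $I$ and whose distributional derivative $\partial g$ is a finite measure. We set $\var g=|\partial g|(\mathbb R)$, which includes the jumps at $0$ and $1$. For an interval $V$ and a Lipschitz function $\varphi$, we have the elementary bounds
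\begin{equation}\label{eq:bv}
\begin{gathered}
2\|g\|_\infty\le\var g,\qquad\var(\one_Vg)\le\var g,\qquad\|g-\Pi g\|_1\le\e\var g,\\
|\partial(\varphi g)|\le|\varphi|\,|\partial g|+|\varphi'|\,|g|\dd x .
\end{gathered}
\end{equation}
By Helly's theorem, bounded subsets of $\BV$ are relatively compact in $L^1$.

Let $\ell_0,\dots,\ell_N$ be the hat functions of the partition: $\ell_i$ is affine on each cell, equals $1$ at $z_i$ and vanishes at the other nodes. For a function $w$ on $I$, let $w_\e=\sum_iw(z_i)\ell_i$, and let $w_\e=w$ if $\e=0$. Thus $w_\e(y)$ is a convex combination of values of $w$ at points within distance $\e$ of $y$.

\begin{lemma}\label{lem:round}
For every $g\in\BV$ and every bounded Borel function $w\ge0$,
\[
\int w\,|\partial(\Pi g)|\le\int w_\e\,|\partial g| .
\]
In particular, $\var\Pi g\le\var g$.
\end{lemma}

\begin{proof}
Assume $\e>0$. Since $g(x)=\partial g([0,x])$ almost everywhere, the average of $g$ on $Q_i$ equals $\int H_i\,\partial g$, where $H_i$ is $1$ on $[0,z_{i-1}]$, affine on $Q_i$ and $0$ on $[z_i,1]$. On $I$ we have $\ell_0=H_1$, $\ell_i=H_{i+1}-H_i$ for $0<i<N$, and $\ell_N=1-H_N$. As $\partial g(I)=0$, the jump of $\Pi g$ at $z_i$ equals $\int\ell_i\,\partial g$ for every $i$. Take absolute values, multiply by $w(z_i)$ and sum.
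\end{proof}

\begin{lemma}\label{lem:transfer}
Let $g\in\BV$ vanish in a neighbourhood of $\cC$, and let $w\ge0$ be a bounded Borel function. Then
\[
\int w\,|\partial(\cL g)|\le\int\frac{w\circ f}{|f'|}\,|\partial g|+B\sup w\int\frac{|g|}{|f'|^2}\dd x .
\]
\end{lemma}

\begin{proof}
Split $g$ into its restrictions to the intervals of monotonicity of $f$. This creates no jumps, because $g$ vanishes near $\cC$. On each such interval, $\cL g$ is the composition of $g/|f'|$ with the inverse branch, and composition with a homeomorphism transports the derivative measure up to sign. Hence
\[
|\partial(\cL g)|\le f_*\big|\partial(g/|f'|)\big|\le f_*\Big(\frac{|\partial g|}{|f'|}+\frac{|g|\,|f''|}{|f'|^2}\dd x\Big).\qedhere
\]
\end{proof}

\begin{remark}
Consider the Markov chain that moves from $x$ to the node $z_i$ with probability $\ell_i(f(x))$. The two lemmas say that, up to a source term, $|\partial g|$ is dominated under $\cU$ by the evolution of this chain with weight $1/|f'|$.
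\end{remark}

\section{The local problem}\label{sec:local}

In this section and the next, we assume Hypotheses~H1 and~H2.

\subsection{The weighted process near the repeller}
Given $0<\eta\le\delta$, define the killing probability $\chi$ and the survival probability $\psi$ by
\begin{equation}\label{eq:chi}
\chi(x)=\min\Big\{1,\max\Big\{0,\frac{\delta+\eta-d(x)}{\eta}\Big\}\Big\},\qquad\psi=1-\chi .
\end{equation}
Then $\chi=1$ on $\{d\le\delta\}$ and $\chi=0$ on $\{d\ge\delta+\eta\}$. The weight $e^\phi=\psi/|f'|$, set to zero where $\psi=0$, is continuous.

The next proposition provides a positive supersolution for the process with this weight. It is essential that its upper bound does not depend on $\delta$.

\begin{proposition}\label{prop:weight}
For every small $\delta>0$, there are $\eta\in(0,\delta]$, $\e_1>0$, $b>0$, $\vartheta_1\in(0,1)$ and a Borel function $w:I\to[b,4/\kappa]$ such that, for all $x\in I$,
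\begin{equation}\label{eq:weight}
\frac{\psi(x)}{|f'(x)|}\,\sup\big\{w(y);\ y\in I,\ |y-f(x)|<\e_1\big\}+\chi(x)+b\le\vartheta_1w(x).
\end{equation}
\end{proposition}

\begin{proof}
By a \emph{pseudo-orbit} we mean a sequence $(x_i)_{i\ge0}$ in $I$ with $|x_{i+1}-f(x_i)|<\e_1$ for all $i$. We write $\Lambda_n=\prod_{i<n}|f'(x_i)|$. The proof has two steps.

\step{1}{Expansion along pseudo-orbits.}
By Theorem~\ref{thm:mane}, there is $n_0\ge1$ such that $|(f^{n_0})'(x)|\ge4$ whenever $d(f^ix)\ge\delta$ for $i<n_0$. If $\eta$ and $\e_1$ are small enough, every pseudo-orbit with $d(x_i)\ge\delta$ for $i<n$ satisfies
\[
\Lambda_n\ge2\quad\text{if }n=n_0,\qquad\qquad\Lambda_n\ge\kappa/2\quad\text{if }n<n_0\text{ and }d(x_n)\le\delta+\eta .
\]
Indeed, otherwise we could let $\eta,\e_1\to0$ and extract a true orbit contradicting either the choice of $n_0$ or Hypothesis~H1\,(ii).

Now let $n\ge0$ be arbitrary and $l=\lfloor n/n_0\rfloor$, and assume that $d(x_i)\ge\delta$ for $i<n$. Cutting the pseudo-orbit into $l$ blocks of length $n_0$ and a final shorter block, we find
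\begin{equation}\label{eq:Lambda}
\Lambda_n\ge2^l(\delta/B)^{n_0},\qquad\text{and}\qquad\Lambda_n\ge2^l\kappa/2\quad\text{if }\chi(x_n)>0 .
\end{equation}

\step{2}{Construction of $w$.}
Let $\vartheta_1=2^{-1/(2n_0)}$, so that $\vartheta_1^{-n-1}\le2^{(l+1)/2}$. Define
\[
w(x)=\sup\ \sum_{n\ge0}\vartheta_1^{-n-1}\big(\chi(x_n)+b\big)\prod_{i<n}\frac{\psi(x_i)}{|f'(x_i)|},
\]
where the supremum is over pseudo-orbits with $x_0=x$. The $n$-th term vanishes unless $d(x_i)\ge\delta$ for all $i<n$, so \eqref{eq:Lambda} applies to every non-zero term.

The sum $\sum_n\chi(x_n)\prod_{i<n}\psi(x_i)$ telescopes and is at most $1$. Hence the terms containing $\chi$ contribute at most $2\sqrt2/\kappa\le3/\kappa$. The terms containing $b$ contribute at most
\[
b\,n_0(B/\delta)^{n_0}\sum_{l\ge0}2^{(1-l)/2},
\]
which is at most $1/\kappa$ for $b$ small. Thus $b\le w\le4/\kappa$.

For fixed $x_1,x_2,\dots$, the series is a continuous function of $x_0$ on the open set $\{|x_1-f(x_0)|<\e_1\}$. So $w$ is lower semicontinuous, and in particular Borel. Separating the term $n=0$ from the others gives \eqref{eq:weight}, with equality.
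\end{proof}

\subsection{The dynamics near a critical orbit}
Let $r_j=2^{-j}$, and set
\[
A=4B+2\max_{c\in\cC}\sum_{k\ge1}D_k(c)^{-1},\qquad\theta=\frac1{4AB}.
\]
The series converges by Hypothesis~H2. Fix $c\in\cC$, write $D_k=D_k(c)$ and $v_k=f^{k+1}(c)$, and define
\[
s_k=\frac{D_k}{|f'(v_k)|}=\frac{D_k^2}{D_{k+1}},\qquad S_k=s_0+\dots+s_k,\qquad S_{-1}=0 .
\]
The quantity $r_j^2S_k$ measures the distortion accumulated by orbits that start within distance $r_j$ of $c$. Since $s_k\ge D_k/B\to\infty$, the set
\[
R_j=\{k\ge0;\ S_{k-1}\le\theta4^j<2S_k\}
\]
is finite and non-empty. Fix $j_1\ge1$ so large that, for $j\ge j_1$ and every $c\in\cC$, we have $0\notin R_j$, the ball $\{|x-c|\le r_j\}$ lies in $I$, and $d(x)=|x-c|$ on the ball of twice that radius.

\begin{definition}
For $j\ge j_1$, the \emph{release time} $q_j=q_j(c)\ge1$ is an element of $R_j$ at which $\beta^kD_k$ is maximal.
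\end{definition}

\begin{lemma}\label{lem:release}
The release times satisfy
\begin{enumerate}[label=(\arabic*)]
\item $\displaystyle\sum_{j\ge j_1}\frac{\beta^{-q_j}}{r_jD_{q_j}}<\infty$, and
\item $r_j^2D_k\le B^2$ for $1\le k\le q_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $R_j$ runs from the first $k$ with $S_k>\theta4^j/2$ to the first $k$ with $S_k>\theta4^j$. Hence $\sum_{k\in R_j}s_k\ge\theta4^j/2$. As $\theta\le1$, this remains true if each $s_k$ is replaced by $\min\{s_k,4^j\}$. Taking square roots,
\[
(\theta/2)^{1/2}\,2^j\le\sum_{k\in R_j}\min\{s_k^{1/2},2^j\}.
\]
Divide by $\beta^{q_j}D_{q_j}$, and use the maximality of $q_j$ and the identity $s_k^{1/2}/D_k=D_{k+1}^{-1/2}$. This gives
\[
(\theta/2)^{1/2}\,\frac{\beta^{-q_j}}{r_jD_{q_j}}\le\sum_{k\in R_j}\min\{1,2^js_k^{-1/2}\}\,\beta^{-k}D_{k+1}^{-1/2}.
\]
Fix $k$, and sum the factor $\min\{1,2^js_k^{-1/2}\}$ over those $j$ for which $k\in R_j$. The indices with $4^j\le s_k$ contribute at most $2$. For the others, $S_k=S_{k-1}+s_k<2\cdot4^j$, so that $S_k/2<4^j<2S_k/\theta$. There are at most $1+\log_4(4/\theta)$ such indices. Item~(1) now follows from Hypothesis~H2.

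For item~(2), note that $D_k=s_{k-1}|f'(v_{k-1})|^2\le B^2S_{q_j-1}\le B^2\theta4^j$.
\end{proof}

\begin{lemma}\label{lem:bound}
There is $C_1>0$, depending only on $B$ and $\sigma$, with the following property. Let $j\ge j_1$ and $0\le\e\le r_j^2$, and let $g\in\BV$ vanish outside $\{|x-c|\le r_j\}$. Assume that either
\begin{enumerate}[label=(\alph*)]
\item $g$ vanishes on $\{|x-c|\le r_j/2\}$, or
\item $4\e>r_j^2$.
\end{enumerate}
Then, for $0\le k\le q_j$,
\[
\var\cU^{k+1}g\le\frac{C_1}{r_jD_k}\var g .
\]
The same bound holds for $\var\cL\cU^kg$, provided that $k\ge1$ or that (a) holds.
\end{lemma}

\begin{proof}
Write $r=r_j$, $q=q_j$ and $\gamma_k=ABr^2s_k$. Since $q\in R_j$, we have $\sum_{k<q}\gamma_k\le AB\theta=1/4$. We divide the proof into three steps.

\step{1}{The mass stays close to the critical orbit.}
Define $y_0=2B$ and $y_{k+1}=(1+\gamma_k)y_k+D_{k+1}^{-1}$. Then $y_k\le e^{1/4}\big(2B+\sum_{i\ge1}D_i^{-1}\big)\le A$ for $k\le q$. Let
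\[
W_k=\{x\in I;\ |x-v_k|\le y_kr^2D_k\}.
\]
For $k<q$ and $x\in W_k$, we have
\begin{equation}\label{eq:distortion}
|f'(x)-f'(v_k)|\le ABr^2D_k=\gamma_k|f'(v_k)| .
\end{equation}
We claim that $\cU^{k+1}g$ is supported in $W_k$ for $k\le q$. The operator $\Pi$ enlarges supports by at most $\e\le r^2$. As $|f(x)-v_0|\le Br^2/2$ on the support of $g$, the claim holds for $k=0$. For $k<q$, \eqref{eq:distortion} shows that $f(W_k)$ lies within distance $(1+\gamma_k)y_kr^2D_{k+1}$ of $v_{k+1}$. Its $r^2$-neighbourhood in $I$ therefore lies in $W_{k+1}$, and the claim follows by induction.

\step{2}{Variation along the critical orbit.}
Let $k<q$, and let $G\in\BV$ be supported in $W_k$. By \eqref{eq:bv}, $\|G\|_1\le Ar^2D_k\var G$. By \eqref{eq:distortion}, $|f'|\ge(1-\gamma_k)|f'(v_k)|$ on $W_k$. Lemma~\ref{lem:transfer} with $w=1$ gives
\[
\var\cL G\le\frac{\var G}{|f'(v_k)|}\Big(\frac1{1-\gamma_k}+\frac{\gamma_k}{(1-\gamma_k)^2}\Big)=\frac{\var G}{(1-\gamma_k)^2|f'(v_k)|}.
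\]
Now $\prod_{k<q}(1-\gamma_k)^{-2}\le(3/4)^{-2}\le2$, and $\Pi$ does not increase variation. Therefore,
\[
\var\cU^{k+1}g\le\var\cL\cU^kg\le\frac2{D_k}\var\cU g\qquad\text{for }1\le k\le q .
\]

\step{3}{The first iterate.}
In case (a), we have $|f'|\ge r/(2B)$ on the support of $g$, and $\|g\|_1\le r\var g/2$. Lemma~\ref{lem:transfer} gives
\[
\var\cU g\le\var\cL g\le4B^3r^{-1}\var g .
\]
In case (b), we have $\|g\|_1\le r\var g$, and $\cU g$ is constant on cells of length at least $\sigma\e>\sigma r^2/4$. Hence
\[
\var\cU g\le\frac{2\|\cU g\|_1}{\sigma\e}\le\frac8{\sigma r}\var g .
\]
The lemma follows with $C_1=2\max\{4B^3,8/\sigma\}$.
\end{proof}

\section{The global problem}\label{sec:global}

We now join the two local descriptions, by recording the mass that is waiting for its release time separately from the rest.

\subsection{The extended operator}
For $\alpha=(c,j)$ with $c\in\cC$ and $j\ge j_1$, write $r_\alpha=r_j$, $q_\alpha=q_j(c)$ and $D_{\alpha,k}=D_k(c)$, and set
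\[
m_\alpha=\frac{C_1\beta^{-q_\alpha}}{r_\alpha D_{\alpha,q_\alpha}} .
\]
These numbers depend on neither $\delta$ nor $\e$, and they are summable by Lemma~\ref{lem:release}. We fix $j_0\ge j_1$ so large that Proposition~\ref{prop:weight} applies to $\delta=r_{j_0}/2$, and that
\begin{equation}\label{eq:small}
\frac8\kappa\sum_{c\in\cC}\sum_{j\ge j_0}m_{(c,j)}\le1 .
\end{equation}
Let $\chi,\psi,w,b,\e_1,\vartheta_1$ be given by that proposition, and let $\vartheta=\max\{\beta,\vartheta_1\}$. Note that $\vartheta\le1$, with strict inequality if $\beta<1$. From now on, $0\le\e<\e_0\coloneqq\min\{\e_1,r_{j_0}^2\}$.

For $\e>0$, let $J$ be the largest integer with $r_J^2\ge\e$, so that $r_J^2<4\e$. For $\e=0$, let $J=\infty$. The index $\alpha=(c,j)$ ranges over $c\in\cC$ and integers $j_0\le j\le J$. We set
\[
A_{(c,j)}=\{r_j/2<|x-c|\le r_j\}\quad\text{for }j<J,\qquad A_{(c,J)}=\{|x-c|\le r_J\}\quad\text{if }J<\infty .
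\]
Up to a null set, these sets partition $\{d\le2\delta\}$, which contains the support of $\chi$. Lemma~\ref{lem:bound} applies to every $g\in\BV$ that vanishes outside one of them.

Let $X$ be the Banach space of families $\xi=(\rho,(u_{\alpha,k})_{1\le k\le q_\alpha})$ of functions in $\BV$, with $u_{\alpha,k}$ vanishing outside $A_\alpha$, for which the norm
\[
\|\xi\|=\int w\,|\partial\rho|+\frac4\kappa\sum_\alpha m_\alpha\sum_{k=1}^{q_\alpha}\vartheta^{k-1}\var u_{\alpha,k}
\]
is finite. The component $u_{\alpha,k}$ represents mass that was killed in $A_\alpha$ exactly $k$ steps ago. Define $\hU\xi=(\tilde\rho,(\tilde u_{\alpha,k}))$ by
\[
\tilde\rho=\cU(\psi\rho)+\sum_\alpha\cU^{q_\alpha+1}u_{\alpha,q_\alpha},\qquad\tilde u_{\alpha,1}=\one_{A_\alpha}\chi\rho,\qquad\tilde u_{\alpha,k+1}=u_{\alpha,k}\quad(1\le k<q_\alpha).
\]
We also define a projection to $L^1$ and a total mass by
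\[
\pi\xi=\rho+\sum_{\alpha,k}\cU^ku_{\alpha,k},\qquad|\xi|_1=\|\rho\|_1+\sum_{\alpha,k}\|u_{\alpha,k}\|_1 .
\]
By \eqref{eq:bv} and Lemma~\ref{lem:release}\,(2), $\|u_{\alpha,k}\|_1\le r_\alpha\var u_{\alpha,k}\le Cm_\alpha\vartheta^{k-1}\var u_{\alpha,k}$. The operator $\hU$ is positive, and the definitions give
\begin{equation}\label{eq:mass}
\|\pi\xi\|_1\le|\xi|_1\le C\|\xi\|,\qquad|\hU\xi|_1\le|\xi|_1,\qquad\pi\hU=\cU\pi .
\end{equation}

\begin{proposition}\label{prop:LY}
For every $0\le\e<\e_0$ and every $\xi=(\rho,(u_{\alpha,k}))\in X$,
\[
\|\hU\xi\|\le\vartheta\|\xi\|-b\var\rho+C\|\rho\|_1 .
\]
\end{proposition}

\begin{proof}
We estimate the contributions of three kinds of mass to $\|\hU\xi\|$.

\step{1}{The surviving mass.}
The function $\psi\rho$ vanishes on $\{d\le\delta\}$, and $\psi$ is Lipschitz. By Lemmas~\ref{lem:round} and~\ref{lem:transfer} and by \eqref{eq:bv},
\[
\int w\,|\partial\,\cU(\psi\rho)|\le\int\frac{\psi\cdot(w_\e\circ f)}{|f'|}\,|\partial\rho|+C\|\rho\|_1 .
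\]

\step{2}{The newly killed mass.}
Each $A_\alpha$ is a union of at most two intervals, so $\var(\one_{A_\alpha}\chi\rho)\le2\var(\chi\rho)$. By \eqref{eq:small},
\[
\frac4\kappa\sum_\alpha m_\alpha\var\tilde u_{\alpha,1}\le\var(\chi\rho)\le\int\chi\,|\partial\rho|+C\|\rho\|_1 .
\]
Since $\e<\e_1$, inequality \eqref{eq:weight} shows that the contributions of Steps~1 and~2 add up to at most
\[
\vartheta\int w\,|\partial\rho|-b\var\rho+C\|\rho\|_1 .
\]

\step{3}{The waiting and the released mass.}
For $k<q_\alpha$, moving $u_{\alpha,k}$ to position $k+1$ multiplies its contribution to the norm by $\vartheta$. For $k=q_\alpha$, Lemma~\ref{lem:bound} and the bounds $w\le4/\kappa$ and $\beta\le\vartheta$ give
\[
\int w\,|\partial\,\cU^{q_\alpha+1}u_{\alpha,q_\alpha}|\le\frac4\kappa\,m_\alpha\beta^{q_\alpha}\var u_{\alpha,q_\alpha}\le\vartheta\cdot\frac4\kappa\,m_\alpha\vartheta^{q_\alpha-1}\var u_{\alpha,q_\alpha}.
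\]
Adding all contributions proves the proposition.
\end{proof}

\subsection{Regularity of Ulam densities}

\begin{proposition}\label{prop:regular}
Let $0<\e<\e_0$, and let $h_\cQ$ be any Ulam density of a partition of scale $\e$. Then
\begin{enumerate}[label=(\arabic*)]
\item there is $\rho\ge0$ with $\var\rho\le C$ such that, writing $g_\alpha=\one_{A_\alpha}\chi\rho$,
\[
h_\cQ=\rho+\sum_\alpha\sum_{k=1}^{q_\alpha}\cU^kg_\alpha;
\]
\item for every $t\in[\e,1]$, we can write $\cL h_\cQ=G+E$ with $\var G\le Ct^{-1/2}$ and $\|E\|_1\le Ct^{1/2}$.
\end{enumerate}
Moreover, $h_\cQ=\Pi G+\Pi E$, and $\Pi G$ and $\Pi E$ satisfy the same bounds as $G$ and $E$.
\end{proposition}

\begin{proof}
Consider those $\xi\in X$ for which $\rho$ is constant on cells and each $u_{\alpha,k}$ is $\one_{A_\alpha}\chi$ times a function constant on cells. As $J<\infty$, they form a finite-dimensional space, which is invariant under $\hU$. Its non-negative elements with $\pi\xi=h_\cQ$ satisfy $|\xi|_1=1$, so they form a compact convex set. This set contains $(h_\cQ,0)$ and is invariant by \eqref{eq:mass}. It therefore contains a fixed point $\xi$ of $\hU$, for which $u_{\alpha,k}=g_\alpha$ for all $k$. Since $\vartheta\le1$, Proposition~\ref{prop:LY} gives $b\var\rho\le C\|\rho\|_1\le C$. This proves item~(1).

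For item~(2), we have $\rho=\psi\rho+\sum_\alpha g_\alpha$, and thus
\[
\cL h_\cQ=\cL(\psi\rho)+\sum_\alpha\sum_{k=0}^{q_\alpha}\cL\cU^kg_\alpha .
\]
By Lemma~\ref{lem:transfer}, $\var\cL(\psi\rho)\le C$. By item~(1), $\var g_\alpha\le C$ and $\|g_\alpha\|_1\le Cr_\alpha$. Lemma~\ref{lem:bound} then yields
\[
\|\cL\cU^kg_\alpha\|_1\le Cr_\alpha,\qquad\var\cL\cU^kg_\alpha\le\frac C{r_\alpha D_{\alpha,k}} .
\]
The second bound may fail only for the terms with $\alpha=(c,J)$ and $k=0$. Their total $L^1$ norm is at most $Cr_J\le C\e^{1/2}\le Ct^{1/2}$.

Let $E$ be the sum of these exceptional terms and of the other terms with $r_\alpha^2D_{\alpha,k}<t$, and let $G$ be the rest. For fixed $c$ and $k$, summing geometric series over $j$ gives
\[
\sum_{r_j^2D_k(c)<t}r_j\le2t^{1/2}D_k(c)^{-1/2},\qquad\sum_{r_j^2D_k(c)\ge t}\frac1{r_jD_k(c)}\le2t^{-1/2}D_k(c)^{-1/2}.
\]
Summing over $c$ and $k$ and using Hypothesis~H2 proves item~(2). The last statement follows from $h_\cQ=\Pi\cL h_\cQ$ and Lemma~\ref{lem:round}.
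\end{proof}

\subsection{The limit \texorpdfstring{$\e\to0$}{of vanishing mesh}. Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We divide the proof into four steps.

\step{1}{Every Ulam density is almost invariant.}
Apply Proposition~\ref{prop:regular}\,(2) with $t=\e$. By \eqref{eq:bv},
\begin{equation}\label{eq:defect}
\|\cL h_\cQ-h_\cQ\|_1\le\|G-\Pi G\|_1+2\|E\|_1\le C\e^{1/2}.
\end{equation}
This is item~(2).

\step{2}{Convergence and uniqueness.}
Take any sequence of Ulam densities, on partitions whose scales tend to zero. For each $t\in(0,1]$, all but finitely many of them lie within $L^1$ distance $Ct^{1/2}$ of the set $\{\var G\le Ct^{-1/2}\}$, which is compact in $L^1$. The sequence is therefore relatively compact in $L^1$. By \eqref{eq:defect}, every limit point is an invariant density. So an invariant density $h$ exists, and by Hypothesis~H1\,(iii) the whole sequence converges to it. As the sequence was arbitrary, the convergence is uniform over partitions and over the choice of Ulam densities.

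Suppose that a partition has two distinct Ulam densities. The positive and negative parts of their difference, once normalised, are Ulam densities at $L^1$ distance $2$ from each other. For small $\e$ this contradicts uniform convergence. Items~(1) and~(3) follow.

\step{3}{If $\beta<1$, there is $\tau\in(0,1)$ such that the operator $\cM=(\Id+\cL)/2$ satisfies}
\begin{equation}\label{eq:mixing}
\Big\|\cM^ng-h\int g\dd x\Big\|_1\le C\tau^n\var g\qquad\text{for all }g\in\BV,\ n\ge0 .
\end{equation}
We use the space $X$ and the operator $T=\hU$ for $\e=0$. Since $\vartheta<1$, Proposition~\ref{prop:LY} and \eqref{eq:mass} give
\[
\|T^n\xi\|\le\vartheta^n\|\xi\|+\frac C{1-\vartheta}|\xi|_1\le C\|\xi\| .
\]
By Helly's theorem, the unit ball of $X$ is totally bounded for the seminorm $\xi\mapsto C\|\rho\|_1$. Lemma~\ref{lem:spectral} thus shows that $((\Id+T)/2)^n$ converges exponentially fast in operator norm to a projection $P$ onto $\ker(T-\Id)$.

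Apply this to $\xi=(g,0)$, for which $\|\xi\|\le C\var g$, and use \eqref{eq:mass}. We obtain $\|\cM^ng-\pi P\xi\|_1\le C\tau^n\var g$. The function $\pi P\xi$ is fixed by $\cL$ and has the same integral as $g$. By Hypothesis~H1\,(iii),applied to the positive and negative parts of its real and imaginary parts, it equals $h\int g\dd x$.

\step{4}{The rate of convergence.}
Assume $\beta<1$. As $\cM$ is a contraction of $L^1$, \eqref{eq:defect} gives $\|\cM^nh_\cQ-h_\cQ\|_1\le Cn\e^{1/2}$. Write $h_\cQ=\Pi G+\Pi E$ as in Proposition~\ref{prop:regular}, with $t=\e$, and apply \eqref{eq:mixing} to $\Pi G$. This yields
\[
\|h_\cQ-h\|_1\le Cn\e^{1/2}+C\tau^n\e^{-1/2}+C\e^{1/2}.
\]
Choosing $n=\lceil\log\e/\log\tau\rceil$ proves item~(4).
\end{proof}

\section{The logistic family}\label{sec:logistic}

In this section $f=f_a$, $c=1/2$, $v=f(c)$ and $d(x)=|x-1/2|$. We use the following classical facts, for which~\cite{MS} is a general reference.
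\begin{enumerate}[label=(F\arabic*)]
\item Every non-repelling cycle of $f$ attracts the critical orbit~\cite{Singer}.
\item If $f^n$ has no critical point in a compact interval, then $|(f^n)'|$ attains its minimum over that interval at an endpoint. This is the minimum principle for negative Schwarzian derivative.
\item If all cycles are repelling, then every non-degenerate interval has an iterate containing $c$ in its interior~\cite{Guckenheimer}, and $f$ is ergodic with respect to Lebesgue measure~\cite{BL}.
\item If $f$ has a hyperbolic attracting cycle, its basin has full Lebesgue measure in $I$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:logistic}]
The proof has four steps.

\step{1}{Hypotheses H1\,(i) and H1\,(iii) hold.}
If there were a non-repelling cycle, it would attract the critical orbit by (F1), and $(D_k)$ would be bounded. This contradicts \eqref{eq:NvS}. Uniqueness of the invariant density follows from the ergodicity in (F3).

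\step{2}{Hypothesis H1\,(ii) holds with $\kappa=1$.}
The argument is classical, see~\cite{Guckenheimer}. We first note that
\begin{equation}\label{eq:periodic}
n\ge1\ \text{ and }\ d(f^nx)=d(x)\quad\Longrightarrow\quad|(f^n)'(x)|>1 .
\end{equation}
Indeed, $f^nx\in\{x,1-x\}$ in this case. By the symmetry $f(1-x)=f(x)$, the point $f^nx$ is fixed by $f^n$, and its multiplier has modulus $|(f^n)'(x)|$.

Now consider an orbit segment with $d(f^ix)\ge\delta\ge d(f^nx)$ for $0\le i<n$. Cut it at the successive times at which $d$ is no larger than at the previous cut, starting at time $0$. The last cut is at time $n$. By the chain rule, it suffices to show that $|(f^n)'(x)|\ge1$ when
\[
d(f^nx)\le d(x)<d(f^ix)\qquad\text{for }0<i<n .
\]
By \eqref{eq:periodic}, we may assume that the first inequality is strict. The points satisfying all these inequalities strictly form an open subset of $(0,1)$, on which $f^n$ has no critical point. Let $y$ be an endpoint of the component containing $x$. Then the weak inequalities hold at $y$, and at least one of them is an equality. If $d(f^iy)=d(y)$ for some $0<i<n$, then $f^ny=f^{n-i}y$ by symmetry, and so
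\[
d(y)\le d(f^{n-i}y)=d(f^ny)\le d(y).
\]
Hence $d(f^ny)=d(y)$ in every case. By \eqref{eq:periodic}, $|(f^n)'|>1$ at both endpoints, and (F2) gives $|(f^n)'(x)|>1$. This completes the proof of item~(1).

\step{3}{There is $K>0$ such that $h(y)\ge K(v-y)^{-1/2}$ for almost every $y<v$ close to $v$.}
Let $\rho$ be as in Proposition~\ref{prop:regular}\,(1). Integrating the identity there gives
\[
1\le\|\rho\|_1+\sum_{j\ge j_0}q_j\min\{\|\rho\|_1,Cr_j\}.
\]
By Lemma~\ref{lem:release}\,(2),
\[
\sum_{j\ge j_0}q_jr_j\le\sum_{k\ge1}\ \sum_{r_j^2D_k\le B^2}r_j\le2B\sum_{k\ge1}D_k^{-1/2}<\infty .
\]
Therefore $\|\rho\|_1$ is bounded away from zero as $\e\to0$. Since $0\le\rho\le h_\cQ$ and $\var\rho\le C$, a limit point of these functions is a non-zero element of $\BV$ lying between $0$ and $h$. So $h$ is bounded away from zero on some interval.

By (F3) and the identity $h=\cL^nh$, the density $h$ is then bounded away from zero near $c$. The claim follows from $h=\cL h$, because $|f'(x)|=2\sqrt{a(v-f(x))}$.

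\step{4}{The lower bound.}
Let $V$ be an interval. Applying Proposition~\ref{prop:regular} with $t=|V|$, and letting the scale of the partition tend to zero, we get $\int_Vh\dd x\le C|V|^{1/2}$.

Now let $g$ be constant on the cells of a partition of scale $\e$, and let $\Delta=\|g-h\|_1$. Integrating over each cell shows that $|g|\le(C\e^{1/2}+\Delta)/(\sigma\e)$ almost everywhere. For $s\in(0,1]$ and small $\e$, integrating over $(v-s\e,v)$ and using Step~3 gives
\[
2K(s\e)^{1/2}\le\Delta+\frac s\sigma\big(C\e^{1/2}+\Delta\big).
\]
Fix $s$ so small that $Cs/\sigma\le Ks^{1/2}$. Then $(1+s/\sigma)\Delta\ge K(s\e)^{1/2}$, which proves item~(2).
\end{proof}

It remains to treat the parameters with an attracting cycle.

\begin{proof}[Proof of Corollary~A1]
By~\cite{AM}, for almost every $a$ the map $f$ either is Collet--Eckmann or has a hyperbolic attracting cycle $O$. The first case is covered by Theorem~A.

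In the second case, choose a relatively open neighbourhood $V$ of $O$ in $I$ with $f(\overline V)\subset V$ and $\bigcap_nf^n(\overline V)=O$. For large $N$, every cell meeting $f(\overline V)$ is contained in $V$. The Ulam chain therefore never leaves the family of cells contained in $V$.

By (F4), almost every point of any given cell eventually enters $f(\overline V)$. Hence some finite sequence of cells, starting at the given one and ending in that family, is visited in order by a set of points of positive measure. Since $f$ maps sets of positive measure to sets of positive measure, every transition along this sequence has positive probability. All cells outside the family are thus transient, and $h_N$ is supported in $V$.

Finally, for continuous $\varphi$,
\[
\Big|\int(\varphi\circ f-\varphi)\,h_N\dd x\Big|=\Big|\int(\varphi-\Pi\varphi)\,\cL h_N\dd x\Big|\le\|\varphi-\Pi\varphi\|_\infty\xrightarrow[]{N\to\infty}0 .
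\]
So every weak$^*$ limit point of $h_N\dd x$ is an invariant probability supported in $\overline V$. The only such measure is the one carried by $O$.
\end{proof}

\appendix
\section{A spectral lemma}\label{sec:appendix}

The following variant of Hennion's theorem~\cite{Hennion} was used in the proof of Theorem~\ref{thm:main}. Averaging with the identity removes the need for a mixing assumption.

\begin{lemma}\label{lem:spectral}
Let $T$ be an operator on a complex Banach space $X$ with $\sup_n\|T^n\|<\infty$. Let $p$ be a continuous seminorm for which the unit ball of $X$ is totally bounded. Assume that $\|T\xi\|\le\vartheta\|\xi\|+p(\xi)$ for some $\vartheta\in(0,1)$ and all $\xi\in X$. Then $((\Id+T)/2)^n$ converges exponentially fast, in operator norm, to a projection onto $\ker(T-\Id)$.
\end{lemma}

\begin{proof}
By induction, $\|T^n\xi\|\le\vartheta^n\|\xi\|+p_n(\xi)$, where $p_n=\sum_{i<n}p\circ T^i$. The unit ball is totally bounded for $p_n$, so its image under $T^n$ is covered by finitely many balls of radius $3\vartheta^n$. By Nussbaum's formula~\cite{Nussbaum}, the essential spectral radius of $T$ is at most $\vartheta$.

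Consequently, if $1$ lies in the spectrum of $T$, it is an isolated eigenvalue of finite algebraic multiplicity. It is semisimple, because $T$ is power-bounded. The rest of the spectrum is a compact subset of the closed unit disc that does not contain $1$. The map $z\mapsto(1+z)/2$ sends this set into a compact subset of the open unit disc, and the claim follows from the spectral mapping theorem.
\end{proof}

\end{document}
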